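\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\coUP}{\mathrm{coUP}}
\newcommand{\DisjNP}{\mathrm{DisjNP}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\redm}[1]{\le_{\mathrm{m}}^{\mathrm{p},#1}}
\newcommand{\redpp}[1]{\le_{\mathrm{m}}^{\mathrm{pp},#1}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A Short Construction of an Oracle Separating Conjectures about\\ Incompleteness in the Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
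\maketitle

\begin{abstract}\noindent
In response to a question of Pudl\'ak \cite{pud17}, Dose \cite{dos20a} proved that the following
statements hold together relative to some oracle:
\begin{itemize}
\item No disjoint NP-pair is many-one hard for $\UP\cap\coUP$.
\item Every non-empty set in NP has a P-optimal proof system.
\item UP has no many-one complete set.
\end{itemize}
We give a short, self-contained proof of this theorem. Our oracle certifies that outputs of proof
systems are correct, but does not record the outputs. The interaction between coding and
diagonalization then reduces to a single induction. At no extra cost, the oracle is decidable, and
relative to it no set in UP is hard even for $\UP\cap\coUP$.
\end{abstract}

\section{Introduction}

Pudl\'ak \cite{pud17} studies a family of conjectures in complexity theory that can be read as
finite analogues of the incompleteness theorems. It includes the following, where completeness
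refers to polynomial-time many-one reductions.
\begin{itemize}
\item $\mathsf{CON}$, $\mathsf{SAT}$: no coNP-complete set, respectively no NP-complete set, has a
P-optimal proof system.
\item $\mathsf{DisjNP}$, $\mathsf{DisjCoNP}$: there is no complete disjoint NP-pair, respectively
coNP-pair.
\item $\mathsf{TFNP}$: there is no complete total NP search problem.
\item $\mathsf{UP}$, $\mathsf{NP}\cap\mathsf{coNP}$: the class of that name has no complete set.
\end{itemize}
The implications
\begin{gather*}
\mathsf{DisjNP}\Rightarrow\mathsf{CON},\qquad \mathsf{UP}\Rightarrow\mathsf{CON},\qquad
\mathsf{NP}\cap\mathsf{coNP}\Rightarrow\mathsf{CON}\vee\mathsf{SAT},\\
\mathsf{DisjCoNP}\Rightarrow\mathsf{TFNP}\Rightarrow\mathsf{SAT}
\end{gather*}
hold relative to every oracle \cite{raz94,kmt03,bkm09,pud17}. Pudl\'ak proposed to test the
remaining implications by constructing oracles.

Khaniki \cite{kha19} showed that neither of $\mathsf{CON}$ and $\mathsf{SAT}$ relativizably implies
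the other. Dose \cite{dos20a}, building on work with Gla{\ss}er \cite{dg19}, showed that even the
conjunction of $\mathsf{DisjNP}$, $\mathsf{UP}$, and $\mathsf{NP}\cap\mathsf{coNP}$ does not
relativizably imply $\mathsf{SAT}$. His oracle thus determines the truth value of every conjecture
in the list.

Related oracles do not subsume this result. Khaniki's oracle for
$\mathsf{CON}\wedge\neg\mathsf{SAT}$ makes all total NP search problems easy, and so collapses
$\NP\cap\coNP$ to P. The oracles of Ehrmanntraut, Egidy, and Gla{\ss}er \cite{eeg22} and of Dingel,
Egidy, and Gla{\ss}er \cite{deg24} satisfy $\mathsf{SAT}$. Egidy \cite{egi26} obtains P-optimal
proof systems for all non-empty sets in PSPACE together with an infinite polynomial-time hierarchy,
but then $\mathsf{DisjNP}$ and $\mathsf{UP}$ fail. We know of no earlier proof of Dose's theorem
other than his own.

\paragraph*{Our Contribution}
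We prove Dose's theorem by a simpler construction. Like his, it diagonalizes by hiding a word $z$ in
the oracle, and it refutes the promise of a machine by hiding two words $z,z'$. The difficulty is
that the oracle also holds codewords for the P-optimal proof system, and machines can query them.

In \cite{dos20a}, a codeword states that a transducer maps $x$ to $y$ and that $y$ belongs to an
NP-complete set. Since $y$ may depend on $z$, each choice of $z$ brings its own codewords. Merging
two choices requires two closure operations on query sets, two notions of conflict, and extension
lemmas that preserve seven invariants.

Our codewords omit $y$. They state only that the output on $x$, whatever it is, is accepted by a
given machine. Moreover, we use only codewords that are true for \emph{every} choice of $z$. Hence
all choices of $z$ have the same codewords, and to merge two choices we just delete the codewords
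that become false. One induction (Claim~\ref{cl:stable}) shows that each codeword is rarely deleted.
There is no list of requirements to maintain, no extension lemma, and no appeal to outside results.

The proof gives slightly more than the original statement: the oracle is decidable, and no set in UP
is hard for $\UP\cap\coUP$. An oracle with the last property alone is known from Hemaspaandra, Jain,
and Vereshchagin \cite{hjv93}.

Several ingredients are taken from earlier work. Padded codewords, a list of tasks, and the strategy
of making a transducer unsound whenever possible appear in \cite{dg19,dos20a}.
Claim~\ref{cl:stable} is the counterpart of Dose's bound on recursively generated query sets. The
count of pairs in Claim~\ref{cl:diag} goes back to Hartmanis and Hemachandra \cite{hh88} and is also
used in \cite{dos20a}. Reserving widely spaced lengths for each machine is standard; see, e.g.,
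\cite{deg24}, which also discusses P-optimal proof systems for SAT in terms of proofs that total
machines accept. Bits that certify soundness occur as advice in \cite{ck07,bkm11} and as oracle
entries in \cite{egi26}.

\paragraph*{Open Questions}
Our oracle is not sparse. We do not know whether the same three properties can be achieved by adding
a sparse set to an arbitrary base oracle. By the framework of \cite{egi26}, this would make them
compatible with an infinite polynomial-time hierarchy.

\section{Preliminaries}

Let $\Sigma=\{0,1\}$, $\N=\{0,1,\dots\}$, and $\N^+=\N-\{0\}$. An oracle is a subset of $\Sigma^*$.
For a finite set $Q$ of words, put $\ell(Q)=\sum_{q\in Q}|q|$. We fix an injective encoding of
tuples, computable and invertible in polynomial time, with
$|\pair{x_1,\dots,x_m}|=2(|x_1|+\dots+|x_m|+m)$.

A nondeterministic machine is \emph{unambiguous} relative to an oracle $D$ if it has at most one
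accepting path on every input. Polynomial-time machines of this kind define the class $\UP^D$, and
$\coUP^D$ consists of the complements of its members. The class $\DisjNP^D$ consists of the pairs of
disjoint sets from $\NP^D$.

For disjoint pairs, $(A',B')\redpp{D}(A,B)$ means that some $f\in\FP^D$ satisfies
$f(A')\subseteq A$ and $f(B')\subseteq B$. We write $W\redm{D}(A,B)$ for
$(W,\overline W)\redpp{D}(A,B)$. The usual reducibility $W\redm{D}A$ between sets is the case
$B=\overline A$. A set or pair is \emph{hard} for a class if every member of the class reduces to
it, and \emph{complete} if it also belongs to the class.

Relative to $D$, a \emph{proof system} for $L$ is a function $f\in\FP^D$ with range $\ran(f)=L$
\cite{cr79}. It is \emph{$\cP^D$-optimal} if for every proof system $g\in\FP^D$ for $L$ there is
$\pi\in\FP^D$ with $f\circ\pi=g$. Every non-empty $L\in\NP^D$ has a proof system: map each accepting
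computation of a machine for $L$ to its input, and all other words to a fixed element of $L$.

We assume that the query tape is erased after each query, which changes none of these notions. The
set $Q$ of queries on a path of $t$ steps then satisfies $\ell(Q)\le t$. A path of a computation
relative to $D$ \emph{survives} in an oracle $E$ if $D$ and $E$ agree on all its queries. In that
case it is also a path of the computation relative to $E$.

Let $M_1,M_2,\dots$ and $F_1,F_2,\dots$ be the usual effective enumerations of clocked
nondeterministic oracle machines and clocked deterministic oracle transducers. Relative to every
oracle $D$, both $M_i$ and $F_i$ run in time $p_i(m)=m^i+i$. Every set in $\NP^D$ equals $L(M_i^D)$
for infinitely many $i$, every set in $\UP^D$ is accepted by an unambiguous $M_i^D$, and every
function in $\FP^D$ is some $F_r^D$. A universal machine simulates $t$ steps of $F_r^D(x)$ in time
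polynomial in $r+|x|+t$.

Finally, $N_{i,r}$ is the machine that runs $F_r$ on its input and then runs $M_i$ on the result.
The set $Q$ of queries on any path of $N_{i,r}^D(x)$ satisfies $\ell(Q)\le\tau_{i,r}(|x|)$, where
\[
\tau_{i,r}(m)=p_r(m)+p_i(p_r(m)).
\]

\section{Oracle Construction}

\begin{theorem}\label{thm:main}
There is a decidable oracle $O$ with the following properties.
\begin{enumerate}
\item No pair in $\DisjNP^O$ is $\redm{O}$-hard for $\UP^O\cap\coUP^O$.
\item Every non-empty set in $\NP^O$ has a $\cP^O$-optimal proof system.
\item No set in $\UP^O$ is $\redm{O}$-hard for $\UP^O\cap\coUP^O$. In particular, $\UP^O$ has no
$\redm{O}$-complete set.
\end{enumerate}
\end{theorem}

A complete disjoint NP-pair would be hard for $\UP\cap\coUP$, and so would $(S,\overline S)$ for a
complete set $S$ of $\NP\cap\coNP$. Thus we recover the separation of the conjectures.

\begin{corollary}[\cite{dos20a}]
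Relative to some oracle, $\mathsf{DisjNP}$, $\mathsf{UP}$, and $\mathsf{NP}\cap\mathsf{coNP}$ are
true and $\mathsf{SAT}$ is false.
\end{corollary}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $n_0=3$ and $n_{k+1}=3^{n_k}$. These numbers are odd. For $i,j\in\N^+$ and an oracle $D$, define
\begin{align*}
H_{i,j}&=\{n_k\mid k=2^i3^j5^m\text{ for some }m\in\N\},\\
W_{i,j}^D&=\{0^n\mid n\in H_{i,j}\text{ and }D\cap1\Sigma^{n-1}\ne\emptyset\}.
\end{align*}
The sets $H_{i,j}$ are infinite and pairwise disjoint, and each is decidable in polynomial time on
unary input. If $D$ contains exactly one word of each length in $H_{i,j}$, then
$W_{i,j}^D\in\UP^D\cap\coUP^D$: guess that word and read its first bit.

The set $W_{i,j}^D$ will be the witness against the hardness of the pair $(A_{i,j}^D,B_{i,j}^D)$,
where
\[
A_{i,j}^D=L(M_i^D),\qquad
B_{i,j}^D=\begin{cases}L(M_j^D)&\text{if }i\ne j,\\[2pt] \overline{L(M_i^D)}&\text{if }i=j.\end{cases}
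\]
A word $y$ \emph{violates promise $(i,j)$} relative to $D$ if either $i\ne j$ and both $M_i^D(y)$
and $M_j^D(y)$ accept, or $i=j$ and $M_i^D(y)$ has at least two accepting paths.

For $i,r\in\N^+$, an \emph{$(i,r)$-codeword} is a word
\[
c=\pair{0^i,0^r,x,0^t}\quad\text{with }x\in\Sigma^*\text{ and }t\ge\tau_{i,r}(|x|).
\]
It is \emph{true} relative to $D$ if $N_{i,r}^D(x)$ accepts, and \emph{false} otherwise. Codewords
have even length. The set $Q$ of queries on any path of $N_{i,r}^D(x)$ satisfies $\ell(Q)<|c|$.
In particular,
\begin{equation}\label{eq:local}
\text{the truth of $c$ relative to $D$ depends only on $D\cap\Sigma^{<|c|}$.}
\end{equation}

\paragraph*{Preview of the construction}
Stage $k$ settles all words whose length is at least $n_k$ and less than $n_{k+1}$. It adds one or
two words of length $n_k$, and this choice determines which codewords it adds. Two words of a length
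in $H_{i,j}$ are used only to violate promise $(i,j)$. We first describe the possible outcomes of a
stage and show that one of them diagonalizes. Then we say which outcome is chosen.

\paragraph*{The candidates of a stage}
Let $n=n_k$, and let $u\subseteq\Sigma^{<n}$ be the part of the oracle built before stage $k$. The
\emph{codewords of stage $k$} are the codewords $c$ with $n<|c|<n_{k+1}$. For distinct
$z,z'\in\Sigma^n$, define
\begin{align*}
C&=\{c\mid c\text{ is a codeword of stage $k$ and is true relative to $u\cup\{w\}\cup C$ for all
$w\in\Sigma^n$}\},\\
u_z&=u\cup\{z\}\cup C,\\
u_{z,z'}&=u\cup\{z,z'\}\cup\{c\in C\mid c\text{ is true relative to }u_{z,z'}\}.
\end{align*}
By \eqref{eq:local}, the first and third lines are definitions by recursion on $|c|$. Note that
$u_{z,z'}=u_{z',z}$. We call the sets $u_z$ and $u_{z,z'}$ the \emph{candidates} of the stage. Every
codeword of stage $k$ that belongs to a candidate is true relative to that candidate.

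\begin{claim}\label{cl:stable}
Let $z\in\Sigma^n$. A path relative to $u_z$ with query set $Q$ survives in $u_{z,z'}$ for all but
at most $\ell(Q)$ words $z'\in\Sigma^n-\{z\}$.
\end{claim}

\begin{proof}
For a word $q$, let $S(q)$ be the set of those $z'\in\Sigma^n-\{z\}$ for which $u_z$ and $u_{z,z'}$
disagree on $q$. It suffices to prove $|S(q)|\le|q|$, which we do by induction on $|q|$.

Outside $C$, the oracles $u_z$ and $u_{z,z'}$ differ only on $z'$. So if $q\notin C$, then
$S(q)\subseteq\{q\}\cap\Sigma^n$, and the bound holds.

If $q\in C$, then $q$ is true relative to $u_z$. Fix an accepting path that witnesses this. Its query
set $R$ satisfies $\ell(R)<|q|$. For $z'\in S(q)$ we have $q\notin u_{z,z'}$, so $q$ is false
relative to $u_{z,z'}$ and the path does not survive there. Hence $z'\in S(q')$ for some $q'\in R$.
By the induction hypothesis,
\[
|S(q)|\le\sum_{q'\in R}|S(q')|\le\ell(R)<|q|.\qedhere
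\]
\end{proof}

\begin{claim}\label{cl:diag}
Let $i,j,r\in\N^+$ satisfy
\begin{equation}\label{eq:large}
\max\{\tau_{i,r}(n),\tau_{j,r}(n)\}<2^{n-3}.
\end{equation}
Then there is a candidate $v$ such that one of the following holds for $y=F_r^v(0^n)$.
\begin{itemize}
\item[\textup{D1}] $v=u_z$, where either $z$ begins with $1$ and $y\notin A_{i,j}^v$, or $z$ begins
with $0$ and $y\notin B_{i,j}^v$.
\item[\textup{D2}] $v=u_{z,z'}$, and $y$ violates promise $(i,j)$ relative to $v$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that no candidate satisfies D1. Let $t$ be the maximum in \eqref{eq:large} and $m=2^{n-2}$,
so $2t<m$. Consider the disjoint $m$-element sets
\[
X=11\Sigma^{n-2},\qquad
X'=\begin{cases}00\Sigma^{n-2}&\text{if }i\ne j,\\ 10\Sigma^{n-2}&\text{if }i=j.\end{cases}
\]
As D1 fails, we can fix an accepting path $P_z$ of $N_{i,r}^{u_z}(0^n)$ for each $z\in X$, and an
accepting path $P_{z'}$ of $N_{j,r}^{u_{z'}}(0^n)$ for each $z'\in X'$. By Claim~\ref{cl:stable},
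there are at most $mt$ pairs $(z,z')\in X\times X'$ for which $P_z$ does not survive in $u_{z,z'}$,
and at most $mt$ for which $P_{z'}$ does not. Since $2mt<m^2$, there is a pair for which both paths
survive in $v=u_{z,z'}$. Both paths then begin with the deterministic computation $F_r^v(0^n)$, whose
output is $y$. If $i\ne j$, this proves D2.

If $i=j$, it remains to show $P_z\ne P_{z'}$. The path $P_{z'}$ does not query $z$, because it
survives in $v$ and $z\in v-u_{z'}$. Suppose that $P_z$ does not query $z$ either. As $t<2^{n-1}$,
there is also a word $w\in0\Sigma^{n-1}$ that $P_z$ does not query. The oracles $u_z$ and $u_w$
differ only on $z$ and $w$, so $P_z$ survives in $u_w$. Thus $N_{i,r}^{u_w}(0^n)$ accepts and $u_w$
satisfies D1, a contradiction. Hence $P_z$ queries $z$, and the two paths are distinct.
\end{proof}

\paragraph*{Oracle construction}
The \emph{tasks} are the pairs $(i,r)$ and the triples $(i,j,r)$ of positive integers. Fix a
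computable list of all tasks. In stage $k$, with $n=n_k$, a candidate \emph{serves} a task under the
following conditions.
\begin{itemize}
\item Task $(i,r)$: the candidate has the form $u_z$, and some $(i,r)$-codeword of stage $k$ is false
relative to it.\\
(meaning: $F_r$ outputs a word outside $L(M_i)$.)
\item Task $(i,j,r)$: we have $n\in H_{i,j}$, inequality \eqref{eq:large} holds, and the candidate
satisfies D1 or D2.\\
(meaning: $F_r$ does not reduce $W_{i,j}$ to $(A_{i,j},B_{i,j})$, or promise $(i,j)$ is violated.)
\end{itemize}
A task is \emph{ready} in a stage if some candidate of that stage serves it.

Start with $O_0=\emptyset$. In stage $k$, form the candidates for $u=O_k$. Take the first task that
is ready and has not been treated before, and \emph{treat} it by letting $O_{k+1}$ be the
lexicographically first candidate that serves it. If there is no such task, let $O_{k+1}=u_{0^n}$.
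Finally, put $O=\bigcup_kO_k$. Then $O\cap\Sigma^{<n_k}=O_k$ for all $k$.

Only tasks whose entries are less than $n_{k+1}$ can be ready in stage $k$. So each stage is a finite
search, and $O$ is decidable. Moreover,
\begin{equation}\label{eq:fair}
\text{every task that is ready in infinitely many stages is treated.}
\end{equation}
Indeed, an untreated ready task is passed over only for one of its finitely many predecessors in the
list, and each of these is treated at most once.

\begin{claim}\label{cl:codes}
Every codeword in $O$ is true relative to $O$. If $N_{i,r}^O$ accepts all inputs, then $O$ contains
all but finitely many $(i,r)$-codewords.
\end{claim}

\begin{proof}
By \eqref{eq:local}, a codeword of stage $k$ has the same truth value relative to $O$ as relative to
the candidate $O_{k+1}$. This gives the first statement.

Now let $N_{i,r}^O$ accept all inputs. Then, for every $k$, all $(i,r)$-codewords of stage $k$ are
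true relative to $O_{k+1}$. So task $(i,r)$ is never treated, and by \eqref{eq:fair} it is ready in
only finitely many stages. In any other stage $k$, each $(i,r)$-codeword $c$ of that stage is true
relative to every $u_z$, that is, $c\in C$. Since $c$ is also true relative to $O_{k+1}$, it belongs
to $O_{k+1}$, whichever of the two forms this candidate has.
\end{proof}

\begin{claim}\label{cl:optimal}
Every non-empty $L\in\NP^O$ has a $\cP^O$-optimal proof system.
\end{claim}

\begin{proof}
Fix $i$ with $L=L(M_i^O)$ and a word $a\in L$. Define
\[
f(w)=\begin{cases}
F_r^O(x)&\text{if $w\in O$ and $w=\pair{0^i,0^r,x,0^t}$ for some $r,x,t$,}\\
a&\text{otherwise.}
\end{cases}
\]
All words of even length in $O$ are codewords. In the first case, therefore, $F_r^O(x)$ halts within
$t$ steps, and by Claim~\ref{cl:codes} its output lies in $L$. So $f\in\FP^O$ and
$\ran(f)\subseteq L$.

Let $F_r^O$ be any proof system for $L$. Then $N_{i,r}^O$ accepts all inputs. By
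Claim~\ref{cl:codes}, there is a constant $d$ such that $O$ contains all $(i,r)$-codewords of length
at least $d$. Hence the polynomial-time function
\[
\pi(x)=\pair{0^i,0^r,x,0^{\tau_{i,r}(|x|)+d}}
\]
satisfies $f\circ\pi=F_r^O$. As $L$ has at least one proof system, this also shows $\ran(f)=L$. Thus
$f$ is a $\cP^O$-optimal proof system for $L$.
\end{proof}

\begin{claim}\label{cl:hard}
If no word violates promise $(i,j)$ relative to $O$, then $W_{i,j}^O$ belongs to $\UP^O\cap\coUP^O$
and is not $\redm{O}$-reducible to $(A_{i,j}^O,B_{i,j}^O)$.
\end{claim}

\begin{proof}
Let $r\in\N^+$. By Claim~\ref{cl:diag}, task $(i,j,r)$ is ready whenever $n_k\in H_{i,j}$ is large
enough. By \eqref{eq:fair}, it is treated in some stage $k$; let $n=n_k$. By \eqref{eq:large}, the
computations $N_{i,r}(0^n)$ and $N_{j,r}(0^n)$ query only words shorter than $n_{k+1}$, so they are
the same relative to $O_{k+1}$ and to $O$. If $O_{k+1}$ satisfied D2, promise $(i,j)$ would therefore
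be violated relative to $O$. So $O_{k+1}=u_z$ satisfies D1. Since $0^n\in W_{i,j}^O$ if and only if
$z$ begins with $1$, the function $F_r^O$ fails on input $0^n$ to reduce $W_{i,j}^O$ to
$(A_{i,j}^O,B_{i,j}^O)$.

The sets $H_{i,j}$ are pairwise disjoint. Hence a stage $k$ with $n_k\in H_{i,j}$ chooses a candidate
$u_{z,z'}$ only if it treats a task $(i,j,r)$ by D2, which we have just excluded. So $O$ contains
exactly one word of each length in $H_{i,j}$, and $W_{i,j}^O\in\UP^O\cap\coUP^O$.
\end{proof}

Every pair in $\DisjNP^O$ equals $(A_{i,j}^O,B_{i,j}^O)$ for some $i\ne j$, and then no word violates
promise $(i,j)$. For every $U\in\UP^O$, there is an $i$ such that
$(U,\overline U)=(A_{i,i}^O,B_{i,i}^O)$ and no word violates promise $(i,i)$. So Claim~\ref{cl:hard}
gives statements 1 and 3 of Theorem~\ref{thm:main}, and Claim~\ref{cl:optimal} is statement 2.\qed

\begin{thebibliography}{BKM11}\small

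\bibitem[BKM09]{bkm09}
O.~Beyersdorff, J.~K\"obler, and J.~Messner.
Nondeterministic functions and the existence of optimal proof systems.
\emph{Theoretical Computer Science}, 410(38--40):3839--3855, 2009.

\bibitem[BKM11]{bkm11}
O.~Beyersdorff, J.~K\"obler, and S.~M\"uller.
Proof systems that take advice.
\emph{Information and Computation}, 209(3):320--332, 2011.

\bibitem[CK07]{ck07}
S.~Cook and J.~Kraj\'{\i}\v{c}ek.
Consequences of the provability of $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\emph{Journal of Symbolic Logic}, 72(4):1353--1371, 2007.

\bibitem[CR79]{cr79}
S.~Cook and R.~Reckhow.
The relative efficiency of propositional proof systems.
\emph{Journal of Symbolic Logic}, 44:36--50, 1979.

\bibitem[DEG24]{deg24}
D.~Dingel, F.~Egidy, and C.~Gla{\ss}er.
An oracle with no UP-complete sets, but $\mathrm{NP}=\mathrm{PSPACE}$.
In \emph{MFCS 2024}, LIPIcs 306, article 50. arXiv:2404.19104.

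\bibitem[DG19]{dg19}
T.~Dose and C.~Gla{\ss}er.
NP-completeness, proof systems, and disjoint NP-pairs.
ECCC Technical Report 19-050, 2019.

\bibitem[Dos20]{dos20a}
T.~Dose.
An oracle separating conjectures about incompleteness in the finite domain.
\emph{Theoretical Computer Science}, 809:466--481, 2020. We refer to the version arXiv:1904.06175.

\bibitem[EEG22]{eeg22}
A.~Ehrmanntraut, F.~Egidy, and C.~Gla{\ss}er.
Oracle with $\mathrm{P}=\mathrm{NP}\cap\mathrm{coNP}$, but no many-one completeness in UP, DisjNP,
and DisjCoNP. arXiv:2203.11079, 2022.

\bibitem[Egi26]{egi26}
F.~Egidy.
The SPARSE-relativization framework and applications to optimal proof systems.
arXiv:2602.02294, 2026.

\bibitem[HH88]{hh88}
J.~Hartmanis and L.~A. Hemachandra.
Complexity classes without machines: On complete languages for UP.
\emph{Theoretical Computer Science}, 58:129--142, 1988.

\bibitem[HJV93]{hjv93}
L.~A. Hemaspaandra, S.~Jain, and N.~K. Vereshchagin.
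Banishing robust Turing completeness.
\emph{International Journal of Foundations of Computer Science}, 4(3):245--265, 1993.

\bibitem[Kha19]{kha19}
E.~Khaniki.
New relations and separations of conjectures about incompleteness in the finite domain.
arXiv:1904.01362, 2019.

\bibitem[KMT03]{kmt03}
J.~K\"obler, J.~Messner, and J.~Tor\'an.
Optimal proof systems imply complete sets for promise classes.
\emph{Information and Computation}, 184(1):71--92, 2003.

\bibitem[Pud17]{pud17}
P.~Pudl\'ak.
Incompleteness in the finite domain.
\emph{Bulletin of Symbolic Logic}, 23(4):405--441, 2017.

\bibitem[Raz94]{raz94}
A.~A. Razborov.
On provably disjoint NP-pairs.
ECCC Technical Report 94-006, 1994.

\end{thebibliography}
\end{document}
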